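\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Random sections and Franklin's conjecture]{Random sections of convex bodies and Franklin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every intrinsic volume of the section of a convex body by a random $k$-plane is dominated, in the increasing concave order, by that of the ball hit by the same measure of $k$-planes. This extends the Alexandrov--Fenchel inequalities for quermassintegrals from mean values to distributions. It follows that in every dimension the Franklin invariants are minimal exactly for balls, which settles a conjecture going back to Franklin and Santal\'o. We also answer a question of Solanes by showing that none of these functionals is M\"obius invariant in dimension three or higher.
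\end{abstract}

\maketitle

\section{Introduction and main results}
This paper compares the random sections of a convex body with those of a ball. It is motivated by the work of Solanes \cite{solanes}, where a Gauss--Bonnet formula for surfaces in hyperbolic space is used to prove the planar case of a conjecture of Franklin \cite{franklin} and Santal\'o \cite{santalo}. We obtain this conjecture in all dimensions, as one case of an inequality valid for sections of any dimension and for all their intrinsic volumes.

We begin with two classical facts. Let $K\subset\R^n$ be a convex body, that is, a compact convex set with interior points. Let $V_i$ denote the $i$-th intrinsic volume and $\B^n$ the unit ball, and put
\[
r_i(K)=\bigl(V_i(K)/V_i(\B^n)\bigr)^{1/i},\qquad 1\le i\le n.
\]
The Alexandrov--Fenchel inequalities (cf.~\cite[Chapter 7]{schneider}) give
\begin{equation}\label{af}
r_1(K)\ge r_2(K)\ge\dots\ge r_n(K),
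\end{equation}
and all these inequalities are strict unless $K$ is a ball.

Fix now $1\le k\le n-1$, and write $m=n-k$ throughout. Let $\mathcal L_k$ be the space of affine $k$-planes, with the invariant measure $dE$ that gives mass $1$ to the planes meeting $\B^n$. For a compact convex set $C$ in a $k$-plane we write $v_j(C)=V_j(C)/V_j(\B^k)$, with $v_j(\emptyset)=0$. Thus a $k$-ball of radius $\rho$ has $v_j=\rho^j$. Crofton's formula (cf.~\cite[Section 5.1]{sw}) reads
\begin{equation}\label{crofton}
\int_{\mathcal L_k}v_j(K\cap E)\,dE=b_j\,r_{m+j}(K)^{m+j},\qquad 0\le j\le k,
\end{equation}
where, for any real $s$, we set
\[
b_s=m\int_0^1(1-y^2)^{s/2}y^{m-1}dy .
\]
Let $[K]\subset\mathcal L_k$ be the set of planes that meet the interior of $K$. Almost every plane meeting $K$ belongs to $[K]$, so this set has measure $r_m(K)^m$. Together, \eqref{af} and \eqref{crofton} say that, when the measure of $[K]$ is given, the ball has the largest sections \emph{on average}. Our main result compares the whole distributions.

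\begin{theorem}\label{main}
Let $1\le j\le k\le n-1$, let $K\subset\R^n$ be a convex body, and let $B$ be a ball of radius $r_m(K)$. For every convex nonincreasing function $\Phi\colon(0,\infty)\to\R$,
\begin{multline}\label{eqmain}
\int_{[K]}\Phi\bigl(v_j(K\cap E)\bigr)dE\ \ge\ \int_{[B]}\Phi\bigl(v_j(B\cap E)\bigr)dE\\
+b_j\,|\Phi'(A)|\,\bigl(r_m(K)^{m+j}-r_{m+j}(K)^{m+j}\bigr),
\end{multline}
where
\begin{itemize}
\item $A$ is any upper bound for $v_j$ on the sections of $K$ and of $B$,
\item $\Phi'$ is the left derivative, and
\item the integrals take values in $(-\infty,+\infty]$.
\end{itemize}
The last term is nonnegative. If $\Phi$ is strictly decreasing, it vanishes only when $K$ is a ball.
\end{theorem}

\begin{remark}
In probabilistic terms, $V_j$ of a random section of $K$ is smaller than $V_j$ of a random section of $B$ in the increasing concave order. The usual stochastic order does not hold: for $j=k=1$ it would bound the diameter of $K$ by that of $B$.

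For linear $\Phi$ the comparison is \eqref{af}, which we use in the proof. For $k=1$ and $\Phi(x)=-x^{1-s}$, $0<s<1$, it says that balls maximize the fractional $s$-perimeter among convex bodies of given surface area. This is Maz'ya's problem, recently solved without any convexity assumption, in the plane \cite{fi,lyyyz} and then in all dimensions \cite{filyyyz,balls}. The last two papers also work with distributions of chord lengths, and we claim no priority for $k=1$. To our knowledge, the theorem is new for every $k\ge2$.
\end{remark}

The proof splits according to the codimension. For hyperplanes, we symmetrize $K$ about each axis, and we bound the integrals of the resulting profile by expressions that are linear in the support function. These can then be averaged over all axes. For $m\ge2$, we shrink $K$ by a curvature flow of Andrews \cite{andrews}, stop at a suitable inner body, and follow the planes that miss it. Their sections satisfy a system of differential inequalities which is triangular in $j$. The idea of proving inequalities such as \eqref{af} with a contracting flow appears in the work of Andrews, Hu and Li \cite[Section 7]{ahl}.

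\medskip
A first consequence concerns the moments of the sections. For $j=k$ and certain integer exponents $p\ge2$, sharp bounds in terms of the volume are due to Schneider \cite{flats}.

\begin{corollary}\label{moments}
For every convex body $K$ and $1\le j\le k\le n-1$,
\begin{align*}
\int_{[K]}v_j(K\cap E)^p\,dE&\le b_{jp}\,r_m(K)^{m+jp}&&\text{if }\ 0<p\le1,\\
\int_{[K]}v_j(K\cap E)^p\,dE&\ge b_{jp}\,r_m(K)^{m+jp}&&\text{if }\ -2/j<p<0,
\end{align*}
with equality if and only if $K$ is a ball. If $p\le-2/j$, the integral is infinite.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} with $\Phi(x)=-x^p$ when $p>0$, and with $\Phi(x)=x^p$ when $p<0$. For a ball of radius $r$ the integral equals $b_{jp}r^{m+jp}$, and $b_s$ is finite exactly when $s>-2$.
\end{proof}

\subsection{The Franklin invariants}
The integral in Corollary \ref{moments} is unchanged by dilatations when $p=-m/j$. Functionals of this kind were introduced by Franklin \cite{franklin} for stereological purposes, and generalized by Santal\'o \cite{santalo}. They allow one to count, from sections, particles that have a common shape but unknown sizes. If $m\ge2$, Corollary \ref{moments} shows that they are infinite for every convex body. Hence only hyperplanes have to be considered.

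\begin{definition}
Let $k=n-1$. The \emph{Franklin invariants} of a convex body $K\subset\R^n$ are
\[
F_j(K)=\int_{[K]}v_j(K\cap E)^{-1/j}\,dE,\qquad 1\le j\le n-1.
\]
\end{definition}

For a ball they all equal $b_{-1}=\pi/2$, and the conjecture is that this value is the minimum. We follow \cite[Section 1.2]{solanes} for its history: Franklin verified it for ellipsoids, Santal\'o found bounds that are not sharp, and Solanes proved it for $n=2$. As far as we know, it has remained open for all $n\ge3$.

\begin{theorem}\label{conj}
For every $n\ge2$ and every convex body $K\subset\R^n$,
\begin{equation}\label{eqconj}
F_{n-1}(K)\ge\dots\ge F_1(K)\ge\frac\pi2+\frac\pi{16}\left(1-\frac{r_2(K)^2}{r_1(K)^2}\right).
\end{equation}
In particular, each Franklin invariant is minimized by the balls, and only by them.
\end{theorem}
\begin{proof}
The inequalities between the $F_j$ follow from \eqref{af} applied to each section. Since $V_1$ is monotone and Minkowski additive,
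\[
V_1(\B^n)\le V_1(\B^{n-1})+V_1(\B^1)\le2V_1(\B^{n-1}).
\]
Therefore $v_1(K\cap E)\le V_1(K)/V_1(\B^{n-1})\le2r_1(K)$. Now use Theorem \ref{main} with $m=j=1$, $\Phi(x)=1/x$ and $A=2r_1(K)$, noting that $b_1=\pi/4$.
\end{proof}

For example, take $n=3$ and the customary measure $4\pi\,dE$ on planes. Then the inverse square root of the area of the sections has integral at least $2\pi^{3/2}$, and the inverse of their perimeter has integral at least $\pi$.

\subsection{M\"obius invariance}
Let $K\subset\R^2$ have $\mathcal C^2$ boundary. It is shown in \cite{solanes} that $4F_1(K)-2\pi$ is the \emph{ideal defect} of $\partial K$, the term at infinity in the Gauss--Bonnet formula for surfaces in $\mathbb H^3$ asymptotic to this curve (see also \cite{os}). Thus \eqref{eqconj} bounds the ideal defect from below by the isoperimetric deficit.

The same identity shows that $F_1$ is M\"obius invariant in the plane, and Solanes asked which Franklin invariants share this property. There are no others. We call a convex body \emph{regular} if its boundary is $\mathcal C^\infty$ and has positive principal curvatures.

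\begin{theorem}\label{mobius}
For every $n\ge3$ there are regular convex bodies $K,K'\subset\R^n$, and a M\"obius transformation taking $K$ onto $K'$, such that $F_j(K)<F_j(K')$ for all $j=1,\dots,n-1$.
\end{theorem}

The proof, given in Section \ref{lenses}, uses the remainder term in \eqref{eqconj}. Theorems \ref{conj} and \ref{mobius} depend only on the hyperplane case of Theorem \ref{main}, which is independent of Sections \ref{planes} and \ref{contraction}.

\section{The space of planes}\label{planes}
Let $G(n,k)$ be the Grassmannian of linear $k$-planes, with its invariant probability measure $dE_0$. We denote by $|\cdot|$ the volume of the appropriate dimension. Then
\begin{equation}\label{measure}
\int_{\mathcal L_k}f(E)\,dE=\frac1{|\B^m|}\int_{G(n,k)}\int_{E_0^\perp}f(E_0+y)\,dy\,dE_0 .
\end{equation}

Let $C$ be a regular convex body in a euclidean space of dimension $N$; for $N=1$ this means a segment. Let $H_i$ be the $i$-th elementary symmetric function of the principal curvatures of $\partial C$, normalized to be $1$ on the unit sphere, and put
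\[
\langle f\rangle_C=\frac1{|\Sp^{N-1}|}\int_{\partial C}f .
\]
We shall use the standard formulas (cf.~\cite[Section 5.3]{schneider})
\begin{align}
\frac{V_i(C)}{V_i(\B^N)}&=\langle H_{N-1-i}\rangle_C,&&0\le i\le N-1,\label{curv}\\
\frac d{dt}\,\frac{V_i(C_t)}{V_i(\B^N)}&=i\,\langle\phi H_{N-i}\rangle_{C_t},&&1\le i\le N,\label{var}
\end{align}
where $C_t$ is a smooth family of regular bodies with outward normal speed $\phi$.

Let now $K\subset\R^n$ be regular, with outer unit normal $\nu$. Every $E\in[K]$ is transverse to $\partial K$, and $K\cap E$ is regular in $E$. We denote its curvature functions by $H_i^E$. For $x\in E\cap\partial K$, let $\xi=\xi(x,E)\in(0,1]$ be the length of the projection of $\nu(x)$ to the direction of $E$. If $\partial K$ moves with normal speed $\phi$, then the boundary of the section moves inside $E$ with normal speed $\phi/\xi$. Hence, for $1\le j\le k$,
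\begin{equation}\label{section}
\begin{split}
v_{j-1}(K\cap E)&=\langle H^E_{k-j}\rangle_{K\cap E},\\
\frac d{dt}v_j(K_t\cap E)&=j\,\langle\phi\,\xi^{-1}H^E_{k-j}\rangle_{K_t\cap E}.
\end{split}
\end{equation}

The next formula comes from the classical proof of \eqref{crofton}, if one keeps track of $\xi$. It says that the distribution of $\xi$ depends neither on the point nor on the body.

\begin{proposition}\label{local}
Let $1\le j\le k$ and $w_j(s)=ms^j(1-s^2)^{m/2-1}$. For every Borel function $G\ge0$ on $\partial K\times(0,1]$,
\[
\int_{[K]}\bigl\langle G(x,\xi)H^E_{k-j}\bigr\rangle_{K\cap E}\,dE
=\Bigl\langle H_{k-j}\int_0^1G(x,s)w_j(s)\,ds\Bigr\rangle_K .
\]
\end{proposition}
\begin{proof}
Put $i=k-j$ and fix $E_0\in G(n,k)$. The orthogonal projection $\partial K\to E_0^\perp$ has Jacobian $\xi$. If $\mathrm{II}$ is the second fundamental form of $\partial K$ at $x$, that of the section through $x$ is $\xi^{-1}\mathrm{II}|_T$, where $T=E_0\cap\nu(x)^\perp$. By \eqref{measure} and the coarea formula, the left hand side is a constant multiple of
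\[
\int_{\partial K}\int_{G(n,k)}G(x,\xi)\,\xi^{1-i}\,H_i(\mathrm{II}|_T)\,dE_0\,dx .
\]
The orthogonal maps fixing $\nu(x)$ preserve $dE_0$ and $\xi$, and they act transitively on the $(k-1)$-dimensional subspaces $T\subset\nu(x)^\perp$. So we may replace $H_i(\mathrm{II}|_T)$ by its mean over all such $T$.

This mean is $H_i(\mathrm{II})$. Indeed, $H_i$ of a quadratic form is the arithmetic mean of its principal $i\times i$ minors in any orthonormal basis. In a random orthonormal basis of $\nu(x)^\perp$ all these minors have the same expectation, which must then be $H_i(\mathrm{II})$.

We have obtained the stated formula with $w_j(s)ds$ replaced by some measure depending only on $n,k,j$. To identify it, take $K=\B^n$ and $G=G(\xi)$. A plane at distance $y$ from the origin has $\xi=\sqrt{1-y^2}$, and its section is a ball of radius $\xi$. Hence the left hand side is
\[
m\int_0^1G(\xi)\,\xi^{j-1}y^{m-1}dy=\int_0^1G(s)w_j(s)\,ds.\qedhere
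\]
\end{proof}

We end the section with a property of $w_j$ which requires codimension at least two. As usual, $x_+=\max(x,0)$.

\begin{lemma}\label{weight}
Let $m\ge2$, $1\le j\le k$ and $\lambda>0$. For $a\ge0$ put
\[
\psi(a)=\int_0^1\Bigl(\frac as-\lambda\Bigr)_+w_j(s)\,ds .
\]
There are $\alpha,\beta\ge0$ with $\alpha+\beta=\psi(1)$ such that $\psi(a)\le\alpha+\beta a^{j+1}$ for all $a\ge0$.
\end{lemma}
\begin{proof}
Let $q(s)=(1-s^2)^{m/2-1}$ for $0\le s<1$, and $q(s)=0$ for $s\ge1$. Since $m\ge2$, this function is nonincreasing. For $a>0$,
\[
\psi'(a)=m\int_0^{a/\lambda}s^{j-1}q(s)\,ds=m\Bigl(\frac a\lambda\Bigr)^j\int_0^1z^{j-1}q(az/\lambda)\,dz .
\]
Thus $a^{-j}\psi'(a)$ is nonnegative and nonincreasing. In other words, $\psi(a)=\chi(a^{j+1})$ with $\chi$ concave and nondecreasing. Let $z\mapsto\alpha+\beta z$ be the tangent to $\chi$ at $z=1$. Then $\beta\ge0$ and $\alpha\ge\chi(0)=0$.
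\end{proof}

\section{Contraction results}\label{contraction}
In this section $m\ge2$, the body $K$ is regular, and $R=r_m(K)$. We exhaust $K$ by a family of bodies that can be compared with concentric balls.

We need the following theorem of Andrews \cite[Theorem 1.1 and Section 2]{andrews}. \emph{If $n\ge3$ and $1\le k\le n-1$, every regular convex body $K\subset\R^n$ is the initial value of a smooth family of regular convex bodies $K(t)$, $0\le t<t_*$, which moves inwards with normal speed $H_k/H_{k-1}$ and converges to a point as $t\to t_*$.}

\begin{proposition}\label{family}
There is a smooth family of regular bodies $K_r$, $0<r\le R$, with $K_R=K$ and $r_m(K_r)=r$, whose outward normal speed $\phi$ is positive and satisfies
\begin{equation}\label{bounds}
\langle H_{k-j}\rangle_{K_r}\le r^{m+j-1},\qquad
\langle\phi^{j+1}H_{k-j}\rangle_{K_r}\le r^{m+j-1}
\end{equation}
for all $j=1,\dots,k$.
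\end{proposition}
\begin{proof}
Let $Q=H_k/H_{k-1}$, and put $r(t)=r_m(K(t))$ and $\sigma=-r'(t)$. By \eqref{var}, the Cauchy--Schwarz inequality, \eqref{curv} and \eqref{af},
\[
r^{m-1}\sigma=\langle QH_k\rangle\ge\frac{\langle H_k\rangle^2}{\langle H_{k-1}\rangle}
=\frac{r_{m-1}(K(t))^{2m-2}}{r^m}\ge r^{m-2}.
\]
So $\sigma\ge1/r$, and we can take $r\in(0,R]$ as the parameter of the family. The outward speed is then $\phi=Q/\sigma$.

The first bound in \eqref{bounds} follows from \eqref{af}, since $\langle H_{k-j}\rangle=r_{m+j-1}(K_r)^{m+j-1}$. By Newton's inequalities, $H_i/H_{i-1}$ is nonincreasing in $i$. Hence
\[
Q^j\le\prod_{i=k-j+1}^k\frac{H_i}{H_{i-1}}=\frac{H_k}{H_{k-j}},
\]
and therefore
\[
\langle\phi^{j+1}H_{k-j}\rangle\le\sigma^{-j-1}\langle QH_k\rangle=r^{m-1}\sigma^{-j}\le r^{m+j-1}.\qedhere
\]
\end{proof}

It is important that one family serves for all $j$. This allows us to argue by induction in the next proposition.

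\begin{proposition}\label{shell}
Fix $r_0\in(0,R)$. For $r_0\le r\le R$ and $0\le j\le k$, put
\begin{align*}
M_j(r)&=\int_{E\cap K_{r_0}=\emptyset}v_j(K_r\cap E)\,dE,\\
M_j^*(r)&=m\int_{r_0}^r(r^2-y^2)^{j/2}y^{m-1}dy .
\end{align*}
Then $M_j(r)\le M^*_j(r)$.
\end{proposition}
\begin{proof}
By \eqref{crofton}, $M_0(r)=r^m-r_0^m=M_0^*(r)$. Let $j\ge1$, and assume the result for $j-1$.

Consider a plane $E$ disjoint from $K_{r_0}$. As $r$ grows, $K_r\cap E$ is empty until the first contact, if there is one. It is a single point at that moment, and it is a regular body in $E$ afterwards, because $\phi>0$. So $v_j(K_r\cap E)$ is continuous in $r$, vanishes up to the first contact, and after it has the positive derivative given in \eqref{section}. By Tonelli's theorem, $M_j(r)=j\int_{r_0}^rD(r')\,dr'$, where
\[
D(r)=\int_{E\in[K_r],\ E\cap K_{r_0}=\emptyset}\bigl\langle\phi\,\xi^{-1}H^E_{k-j}\bigr\rangle_{K_r\cap E}\,dE .
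\]

Fix $r>r_0$, take $\lambda=r/\sqrt{r^2-r_0^2}$, and insert in $D(r)$ the inequality
\[
\phi/\xi\le\lambda+(\phi/\xi-\lambda)_+ .
\]
By \eqref{section}, the first summand contributes $\lambda M_{j-1}(r)$. For the second one we extend the integral to all of $[K_r]$ and apply Proposition \ref{local}. With the notation of Lemma \ref{weight}, we get
\begin{align*}
D(r)&\le\lambda M_{j-1}(r)+\langle\psi(\phi)H_{k-j}\rangle_{K_r}\\
&\le\lambda M_{j-1}(r)+\alpha\langle H_{k-j}\rangle_{K_r}+\beta\langle\phi^{j+1}H_{k-j}\rangle_{K_r}\\
&\le\lambda M^*_{j-1}(r)+\psi(1)\,r^{m+j-1}.
\end{align*}
The last line uses the induction hypothesis and \eqref{bounds}.

In the integral defining $\psi(1)$, substitute $s=\sqrt{1-y^2/r^2}$. By our choice of $\lambda$, we have $1/s>\lambda$ exactly when $y>r_0$. Thus
\[
\psi(1)\,r^{m+j-1}=m\int_{r_0}^r\Bigl(\frac r{\sqrt{r^2-y^2}}-\lambda\Bigr)(r^2-y^2)^{(j-1)/2}y^{m-1}dy .
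\]
The terms containing $\lambda$ cancel, and we are left with
\[
D(r)\le m\int_{r_0}^rr\,(r^2-y^2)^{j/2-1}y^{m-1}dy .
\]
Multiplying by $j$ and integrating in $r$ gives $M_j\le M_j^*$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
\subsection{Truncated intrinsic volumes}
Let $K$ and $B$ be as in Theorem \ref{main}. We claim that it is enough to prove
\begin{equation}\label{trunc}
\int_{\mathcal L_k}\min\bigl(v_j(K\cap E),c\bigr)dE\le\int_{\mathcal L_k}\min\bigl(v_j(B\cap E),c\bigr)dE
\end{equation}
for every $c>0$. Indeed, $[K]$ and $[B]$ have the same measure, and $(c-x)_+=c-\min(x,c)$. So \eqref{trunc} is equivalent to
\[
\int_{[K]}\bigl(c-v_j(K\cap E)\bigr)_+dE\ge\int_{[B]}\bigl(c-v_j(B\cap E)\bigr)_+dE .
\]
Let $\mu$ be the nonnegative measure $\Phi''$. For $0<x\le A$,
\[
\Phi(x)=\Phi(A)+|\Phi'(A)|(A-x)+\int_{(0,A)}(c-x)_+\,d\mu(c).
\]
We integrate this identity over $[K]$ and over $[B]$. The constant terms agree, and by Tonelli's theorem the last term is at least as large for $K$ as for $B$. By \eqref{crofton}, the linear terms differ exactly by the remainder in \eqref{eqmain}. This gives \eqref{eqmain}. The final assertions of the theorem follow from \eqref{af} and its equality case.

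\subsection{Hyperplanes}\label{hyper}
Let $k=n-1$. After a dilatation we may assume $r_1(K)=1$ and $B=\B^n$. Let $du$ be the invariant probability measure on $\Sp^{n-1}$, so that the support function $h$ of $K$ has mean $1$. For the hyperplanes $E(u,t)=\{x\mid x\cdot u=t\}$, with $u\in\Sp^{n-1}$ and $t\in\R$, formula \eqref{measure} becomes $dE=\frac12\,du\,dt$. In this case we prove somewhat more than \eqref{trunc}.

\begin{proposition}\label{width}
For every $c>0$,
\[
\int_{\mathcal L_k}\min\bigl(v_1(K\cap E),c\bigr)^k\,dE\le k\int_0^{\min(c,1)}s^{k-1}\sqrt{1-s^2}\,ds,
\]
and equality holds for $K=\B^n$.
\end{proposition}
\begin{proof}
Put $\ell_u(s)=\frac12\,|\{t\mid v_1(K\cap E(u,t))>s\}|$. The left hand side equals
\begin{equation}\label{layer}
k\int_{\Sp^{n-1}}\int_0^cs^{k-1}\ell_u(s)\,ds\,du .
\end{equation}
For the unit ball $\ell_u(s)=\sqrt{(1-s^2)_+}$, which proves the last assertion.

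\emph{Symmetrization.} Fix $u$. Let $\bar h$ be the average of $h$ under the group of orthogonal maps preserving the line $\R u$. It is the support function of a body of revolution
\[
\bar K=\{y+tu\mid y\perp u,\ \|y\|\le s_0,\ |t|\le f(\|y\|)\},
\]
and we set $f(s)=0$ for $s>s_0$. Since $\bar h$ has mean $1$, \eqref{af} gives $|\bar K|\le|\B^n|$, that is,
\begin{equation}\label{urysohn}
\int_0^\infty s^{k-1}f(s)\,ds\le\int_0^1s^{k-1}\sqrt{1-s^2}\,ds .
\end{equation}

We claim that $\ell_u\le f$. The Minkowski average of a nonempty section $K\cap E(u,t)$ under the orthogonal maps fixing $u$ is the $k$-ball in $E(u,t)$ with centre $tu$ and radius $v_1(K\cap E(u,t))$. Suppose this radius exceeds $s$ at two heights $t_1<t_2$. Averaging the second ball with the reflection of the first in $u^\perp$, we find in $\bar K$ a $k$-ball of radius greater than $s$ at height $(t_2-t_1)/2$. So $t_2-t_1\le2f(s)$, and the claim follows. In view of \eqref{layer} and \eqref{urysohn}, this already settles the case $c\ge1$.

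\emph{A linear bound.} Take a unit vector $e\perp u$. For $0<s<1$ define
\[
p_u(s)=\bar h\bigl(se+\sqrt{1-s^2}\,u\bigr),\qquad g_u(s)=\frac{p_u(s)-s^2}{\sqrt{1-s^2}} .
\]
We are going to show that
\begin{equation}\label{linear}
\int_0^cs^{k-1}\bigl(g_u(s)-f(s)\bigr)ds\ge0,\qquad 0\le c\le1 .
\end{equation}

Consider first $c=1$. If $x$ is uniformly distributed on $\Sp^{n-1}$, its distance $s$ to the line $\R u$ has density proportional to $s^{k-1}/\sqrt{1-s^2}$. Since $\bar h$ has mean $1$,
\[
\int_0^1s^{k-1}g_u(s)\,ds=\int_0^1s^{k-1}\frac{1-s^2}{\sqrt{1-s^2}}\,ds .
\]
Thus \eqref{linear} for $c=1$ follows from \eqref{urysohn}.

Next we look at the sign of $g_u-f$. If $s\le s_0$, the point $se+f(s)u$ lies in $\bar K$. Hence $s^2+f(s)\sqrt{1-s^2}\le p_u(s)$, which means $g_u(s)\ge f(s)$. If $s>s_0$, then $g_u-f=g_u$ has the sign of
\[
\frac{p_u(s)}s-s=\bar h\bigl(e+\sqrt{s^{-2}-1}\,u\bigr)-s .
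\]
This is a decreasing function of $s$, because $\tau\mapsto\bar h(e+\tau u)$ is convex and even. Therefore $g_u-f$ is nonnegative on an initial subinterval of $(0,1)$, and nonpositive on the rest, which may be empty. So the integral in \eqref{linear}, as a function of $c\in[0,1]$, attains its minimum at an endpoint. This proves \eqref{linear}.

\emph{Averaging over the axis.} The number $p_u(s)$ is the mean of $h$ over the points of $\Sp^{n-1}$ at distance $s$ from $\R u$. By rotation invariance, $\int p_u(s)\,du=1$, and so
\[
\int_{\Sp^{n-1}}g_u(s)\,du=\sqrt{1-s^2}.
\]
For $c\le1$, the inequalities $\ell_u\le f$ and \eqref{linear} show that \eqref{layer} does not decrease when $\ell_u$ is replaced by $g_u$. Fubini's theorem completes the proof.
\end{proof}

Now we deduce \eqref{trunc} for $m=1$. Let $\theta(x)=\min(x^{j/k},c)$. By \eqref{af} applied inside $E$,
\[
\min\bigl(v_j(K\cap E),c\bigr)\le\theta\bigl(v_1(K\cap E)^k\bigr),
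\]
with equality if $K$ is a ball. The function $\theta$ is continuous, concave and eventually constant, and $\theta(0)=0$. Hence $\theta(x)=\int_{(0,\infty)}\min(x,a)\,d\mu(a)$ for the nonnegative measure $\mu=-\theta''$. It remains to apply Proposition \ref{width} with $a^{1/k}$ in place of $c$, and to integrate with respect to $\mu$.

\subsection{Planes of higher codimension}
Let $m\ge2$ and $R=r_m(K)$. Every convex body is a limit of regular bodies that contain it. The left hand side of \eqref{trunc} is monotone in $K$, and the right hand side is continuous in $R$. So we may assume that $K$ is regular.

If $c\ge R^j$, the right hand side of \eqref{trunc} is $b_jR^{m+j}$, and the inequality follows from \eqref{crofton} and \eqref{af}. Otherwise $c=(R^2-r_0^2)^{j/2}$ for some $r_0\in(0,R)$. Take the body $K_{r_0}$ of Proposition \ref{family}. The planes that meet it have measure $r_0^m$, and on them we bound the minimum by $c$. On the other planes we bound it by $v_j(K\cap E)$. Proposition \ref{shell} then yields
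\begin{align*}
\int_{\mathcal L_k}\min\bigl(v_j(K\cap E),c\bigr)dE&\le c\,r_0^m+M_j^*(R)\\
&=m\int_0^R\min\bigl((R^2-y^2)^{j/2},c\bigr)\,y^{m-1}dy .
\end{align*}
The last expression is the right hand side of \eqref{trunc}. This completes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{mobius}}\label{lenses}
In this section $n\ge3$, $k=n-1$ and $0<\epsilon\le1/10$. The constants $c_i>0$, and those implicit in $O(\cdot)$, depend only on $n$.

\subsection{Two lenses}
Let $e_n$ be the last coordinate vector, put $a=\sin(\epsilon/2)$, and consider
\[
P=\B^n\cap\{x_n\le\cos\epsilon\},\qquad L=(\B^n+ae_n)\cap(\B^n-ae_n).
\]
Each of these bodies is the intersection of two regions whose outer normals make an angle $\epsilon$ along the edge. An inversion centred at a point of the edge turns the two regions into half-spaces with the same angle. Hence there is a M\"obius transformation $T$ that takes the two regions defining $P$ to the two balls defining $L$. In particular $T(P)=L$.

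\begin{proposition}\label{lower}
For small $\epsilon$ we have $1-r_2(L)^2/r_1(L)^2\ge c_1\epsilon^2$.
\end{proposition}
\begin{proof}
Let $\sum_lY_l$ be the expansion of the support function $h_L$ in spherical harmonics. With norms taken in $L^2(du)$, one has (cf.~\cite[Chapter 5]{groemer})
\[
r_1(L)^2-r_2(L)^2=\sum_{l\ge2}\frac{(l-1)(l+n-1)}{n-1}\|Y_l\|^2\ge\|Y_2\|^2 .
\]
Now $h_L(u)=1-a|u_n|$ if $|u_n|\ge a$, and $1-a^2\le h_L(u)\le1$ otherwise. So $h_L=1-a|u_n|+O(a^2)$ uniformly. The function $|u_n|$ is not orthogonal to the harmonic $u_n^2-1/n$, since it increases strictly with $u_n^2$. Hence $\|Y_2\|\ge c_2a$ for small $a$. Finally, $r_1(L)\le1$.
\end{proof}

\subsection{Asymptotic estimates}
The edge of $P$ is small, and we show that this makes $F_{n-1}(P)$ very close to $\pi/2$. For a convex body $K$ with support function $h_K$, let
\[
S_K(u,\tau)=K\cap E(u,h_K(u)-\tau)
\]
be its section at depth $\tau$ in the direction $u$.

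\begin{lemma}\label{depth}
For all $u\in\Sp^{n-1}$ and $0<\tau\le1/10$ we have $|S_P(u,\tau)|\ge c_3\tau^{n/2}$. In particular, $v_k(S_P(u,\tau))^{-1/k}=O(\tau^{-3/4})$.
\end{lemma}
\begin{proof}
Choose a unit vector $e'\perp e_n$ such that, with $e(\gamma)=\cos\gamma\,e_n+\sin\gamma\,e'$, we have $u=e(\alpha)$ for some $\alpha\in[0,\pi]$. Put
\[
\gamma=\max(\alpha,\epsilon),\qquad\beta=\gamma-\alpha,\qquad x=e(\gamma),\qquad w=e(\gamma+\pi/2).
\]
Then $0\le\beta\le\epsilon$, $w_n\le0$ and $u=\cos\beta\,x-\sin\beta\,w$. Moreover $u$ is an outer normal of $P$ at $x$, so $h_P(u)=\cos\beta$. Consider the points
\[
y=(1-a_1)x+a_2w+z,\qquad 0\le a_2\le\tau,\quad z\perp e_n,e',\quad\|z\|^2\le\tau/4,
\]
where $a_1$ is determined by $a_1\cos\beta+a_2\sin\beta=\tau$. Then $\tau/2\le a_1\le2\tau$. It follows that $\|y\|^2\le1-a_1+\tau^2+\tau/4\le1$ and $y_n\le\cos\epsilon$, while $y\cdot u=h_P(u)-\tau$. So all these points lie in $S_P(u,\tau)$. Their projections to $x^\perp$ fill a set of $k$-dimensional volume $c_3\tau\cdot\tau^{(n-2)/2}$. The last assertion holds because $n/(2n-2)\le3/4$.
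\end{proof}

\begin{proposition}\label{upper}
$F_{n-1}(P)\le\pi/2+O(\epsilon^{5/2})$.
\end{proposition}
\begin{proof}
The cap $C=\B^n\setminus P$ lies in a ball of radius $\epsilon$ and has volume $O(\epsilon^{n+1})$. We have
\[
F_{n-1}(P)-\frac\pi2\le\int_{[P]}\Delta(E)\,dE,
\]
where $\Delta(E)=v_k(P\cap E)^{-1/k}-v_k(\B^n\cap E)^{-1/k}$ vanishes unless $E$ meets $C$. We write the hyperplanes in $[\B^n]$ as $E(u,t)$ with $t=\cos\theta$ and $0<\theta\le\pi/2$. Since now $t\ge0$, their measure is $du\,dt=\sin\theta\,du\,d\theta$.

Suppose first that $\theta\ge4\epsilon$. Then $\B^n\cap E$ has radius $\sin\theta\ge2\epsilon$, so at most half of its volume lies in $C$. By the mean value theorem, $\Delta(E)=O(\theta^{-n}|C\cap E|)$. For $x\in C$ and random $u$, the density of $x\cdot u$ at $t$ is zero if $t>\|x\|$, and otherwise it is
\[
c_4\|x\|^{-1}\bigl(1-t^2/\|x\|^2\bigr)^{(n-3)/2}=O(\theta^{n-3}).
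\]
By Fubini's theorem, these hyperplanes contribute
\[
O\Bigl(|C|\int_{4\epsilon}^{\pi/2}\theta^{-n}\,\theta^{n-3}\,\theta\,d\theta\Bigr)=O(\epsilon^n).
\]

Suppose now that $\theta<4\epsilon$ and that $E\in[P]$ meets $C$. A point of $C\cap E$ makes an angle at most $\theta$ with $u$, and at most $\epsilon$ with $e_n$. So $u$ is confined to a set of measure $O(\epsilon^{n-1})$. Also $0<h_P(u)-t\le1-\cos\theta\le8\epsilon^2$. By Lemma \ref{depth}, these hyperplanes contribute
\[
O\Bigl(\epsilon^{n-1}\int_0^{8\epsilon^2}\tau^{-3/4}d\tau\Bigr)=O(\epsilon^{n-1/2}).
\]
As $n\ge3$, both contributions are $O(\epsilon^{5/2})$.
\end{proof}

By Propositions \ref{lower} and \ref{upper}, we can fix $\epsilon$ so small that
\begin{equation}\label{gap}
F_{n-1}(P)<\frac\pi2+\frac\pi{16}\left(1-\frac{r_2(L)^2}{r_1(L)^2}\right).
\end{equation}
Then Theorem \ref{conj} gives $F_j(P)<F_j(L)$ for all $j$. It remains to replace the lenses by regular bodies.

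\subsection{Smoothing the edge}
Let $\eta_\delta$ be smooth probability densities on $SO(n)$ whose supports shrink to the identity as $\delta\to0$. Consider the Minkowski averages
\[
P^\delta=\int_{SO(n)}\omega P\ \eta_\delta(\omega)\,d\omega+\delta\B^n .
\]
Their support functions are smooth and their radii of curvature are at least $\delta$. So they are regular, and they converge to $P$.

We first check that $F_{n-1}(P^\delta)\to F_{n-1}(P)$. If $K$ has width $W(u)$ in the direction $u$, then
\[
F_{n-1}(K)=\int_{\Sp^{n-1}}\int_0^{W(u)/2}v_k(S_K(u,\tau))^{-1/k}\,d\tau\,du .
\]
The section $S_{P^\delta}(u,\tau)$ contains a translate of the Minkowski average of the sections $S_{\omega P}(u,\tau)$. By the Brunn--Minkowski inequality, Lemma \ref{depth} therefore holds for $P^\delta$ with the same constant. The same inequality shows that $v_k(S_K(u,\tau))^{1/k}$ is concave on $[0,W(u)]$. So for $1/10\le\tau\le W(u)/2$ it is at least half its value at $1/10$. The convergence now follows from Lebesgue's theorem.

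Next we check that $T(P^\delta)$ is a regular convex body for small $\delta$. By the choice of $T$, the point $o=T^{-1}(\infty)$ lies in $\R^n$ and satisfies $\|o\|>1$ and $o_n>\cos\epsilon$. Hence there is a neighbourhood $U$ of $e_n$ in $\Sp^{n-1}$ such that, for small $\delta$, the supporting half-spaces of $P^\delta$ with outer normal in $U$ miss $o$.

For $u\ne e_n$, take $x$ as in the proof of Lemma \ref{depth} and write $u=\lambda_1x+\lambda_2e_n$ with $\lambda_1>0$ and $\lambda_2\ge0$, choosing $\lambda_2=0$ if $u=x$. The ball
\[
D_u=\{y\mid\lambda_1(\|y\|^2-1)+2\lambda_2(y_n-\cos\epsilon)\le0\}
\]
depends continuously on $u$, contains $P$, misses $o$, and has the same supporting hyperplane as $P$ in the direction $u$. For $u\notin U$ and small $\delta$, the ball
\[
\int_{SO(n)}\omega D_{\omega^{-1}u}\ \eta_\delta(\omega)\,d\omega+\delta\B^n
\]
thus contains $P^\delta$ and touches it at the point with normal $u$. It tends to $D_u$ uniformly in $u\notin U$, so it also misses $o$ when $\delta$ is small.

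We have found, at every boundary point of $P^\delta$, a tangent ball or half-space that contains $P^\delta$ and misses $o$. Its image under $T$ is a ball. Therefore the smooth compact domain $T(P^\delta)$ has an enclosing tangent ball at each boundary point, and so it is a regular convex body.

Finally, $T(P^\delta)\to L$, and $r_1,r_2$ are continuous. So for small $\delta$ the inequality \eqref{gap} holds with $K=P^\delta$ and $K'=T(P^\delta)$ in place of $P$ and $L$. By Theorem \ref{conj},
\[
F_j(K)\le F_{n-1}(K)<F_1(K')\le F_j(K')
\]
for all $j$, which proves Theorem \ref{mobius}.\qed

\end{document}
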